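\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title[A short proof of Taylor scaling]{A short proof of Taylor scaling for curvature-driven dislocation motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a dislocation line moving by curvature through Poisson obstacles of small density $\rho$, the critical stress exceeds the lattice friction by an amount of order $\sqrt\rho$. We give a short, self-contained proof of this theorem of Courte, Dondl and Ortiz, with explicit constants. One path-counting estimate serves for both bounds. The pinning barrier is a local average of a chain of parabolas, and the propagating barrier is obtained from the distance to a growing set.
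\end{abstract}

\maketitle

\section{Introduction}

The stress $\tau_c$ needed to drive a dislocation through obstacles of density $\rho$, in a crystal with lattice friction $\tau$, is commonly described by \emph{Taylor scaling},
\begin{equation}\label{eq:taylor}
\tau_c-\tau\sim\sqrt\rho .
\end{equation}
The law goes back to Taylor \cite{Taylor}. Foreman and Makin \cite{FM} observed it in simulations of a line under tension among randomly placed point obstacles.

Courte, Dondl and Ortiz \cite{CDO} proved \eqref{eq:taylor} for motion by curvature through a Poisson array of discs. Their lower bound refines the pinning argument of Dirr, Dondl and Scheutzow \cite{DDS}. It selects a chain of obstacles by the Lipschitz percolation theorem \cite{DDGHS}, and then fits circular arcs inside and between the obstacles, subject to slope conditions at the junctions. Their upper bound takes disjoint empty corridors from the theorem of Holroyd and Martin \cite{HM} on stacked Lipschitz surfaces. A front is steered through each corridor by separate constructions for starting, advancing and turning. Recently, Fischer and Ingmanns \cite{FI} gave another proof of the upper bound for forced curvature flow, based on a box criterion and renormalization. It yields a stronger form of ballistic motion, which they need for homogenization \cite{FIhom}.

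In this article we give a simpler proof of the theorem of \cite{CDO}. We keep its plan of pinning the line along a chain of obstacles and letting it escape through empty corridors, and we make three changes.
\begin{itemize}
\item No curve is constructed inside the obstacles, and no slopes are matched. We join the obstacle centers by parabolas and take a local average. A single second difference then controls the curvature everywhere.
\item No front is steered. The subsolution is one formula in the distance to the corridors' center lines, cut off at a rising height. This formula allows corridors to turn, merge and cross.
\item Since corridors need not be disjoint, stacked surfaces are unnecessary. One lemma on independent sites serves for both bounds, and we prove it in full.
\end{itemize}
The only outside result used to prove the main theorem is Birkhoff's ergodic theorem. We check both barriers on all level sets, which also repairs a step in \cite{CDO}; see Remark~\ref{rk:sign}.

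Several ingredients are borrowed. The proof of the percolation lemma is the path count of Dirr, Dondl, Grimmett, Holroyd and Scheutzow \cite{DDGHS}, carried out on a brick-wall lattice. Parabolas between obstacles were used for the linearized equation in \cite{DJS}. The proportions of the boxes in the lower bound follow \cite{CDO}. Discs moved along a curve are known subsolutions of forced curvature flow; see \cite{CM}, and compare \cite{Feldman}.

Section~\ref{sec:model} states the model and the result, and Section~\ref{sec:perc} contains the percolation lemma. The lower and upper bounds occupy Sections~\ref{sec:lower} and~\ref{sec:upper}.

\subsection{The mathematical model and the main result}\label{sec:model}
We use the model of \cite{CDO}. Points of the slip plane are written $z=(x,y)$.

\begin{definition}[Obstacles]
Fix $r_1>r_0>0$ and $f>0$. The obstacle centers form a Poisson point process $\Pi\subset\R^2$ of intensity $\rho>0$. The obstacle field is a continuous function $\varphi\ge0$ such that
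\[
\varphi(z)=f\ \text{ if }\dist(z,\Pi)<r_0,\qquad
\varphi(z)=0\ \text{ if }\dist(z,\Pi)>r_1 .
\]
This includes the mollified indicator function of a union of discs used in \cite{CDO}.
\end{definition}

Under a force $F>0$, the normal velocity $v_n$ and the curvature $\kappa$ of the line satisfy
$\cF(v_n)+\varphi\Sign(v_n)\ni\kappa+F$.
Here $\Sign$ is the subdifferential of the absolute value, and the kinetic relation $\cF$ assigns a nonempty subset of $\R$ to each velocity. We assume
\begin{equation}\label{eq:kinetic}
\tau\coloneqq\sup\cF(0)<\infty,\qquad \limsup_{s\downarrow0}\,\inf\cF(s)\le\tau .
\end{equation}
This holds whenever $\cF$ is the subdifferential of a convex dissipation potential on $\R$. The second condition says that a force above $\tau$ suffices for slow motion. It is needed only for the upper bound, where \cite[Lemma~4.4]{CDO} also relies on such a condition to choose a positive speed.

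The slipped region is represented as $\{u>0\}$, and the level-set equation is
\begin{equation}\label{eq:levelset}
|\nabla u|\,\cF\big(\tfrac{u_t}{|\nabla u|}\big)
+\varphi\,\eta_\theta\big(\tfrac{u}{|\nabla u|}\big)|\nabla u|\Sign(u_t)
\ni|\nabla u|\big(\kappa[u]+F\big),
\end{equation}
where $\kappa[u]\coloneqq\div(\nabla u/|\nabla u|)$. The cut-off $\eta_\theta$ is smooth, even and nonincreasing on $[0,\infty)$, with $\eta_\theta(0)=1$ and $\eta_\theta=0$ on $[\theta,\infty)$.

Equation \eqref{eq:levelset} is understood in the viscosity sense \cite{CD,CDO}. To show that a continuous function $u$ is a supersolution, one considers a test function $\phi$ touching $u$ from below at a point with $t>0$. If $\nabla\phi\ne0$ there, one must find $\mu\in\cF(\phi_t/|\nabla\phi|)$ and $\nu\in\Sign(\phi_t)$ with
\begin{equation}\label{eq:test}
\mu+\nu\,\varphi\,\eta_\theta\big(\tfrac{u}{|\nabla\phi|}\big)\ge\kappa[\phi]+F .
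\end{equation}
If $\nabla\phi=0$, the equation is relaxed to its semicontinuous envelope, and it suffices that $\phi_t=0$ and $D^2\phi\le0$. For subsolutions, $\phi$ touches from above and both inequalities are reversed. We will use that $\kappa[\phi]$ is nondecreasing in $D^2\phi$ when $\nabla\phi$ is fixed.

We call $u$ \emph{pinned} if $\{u(\cdot,t)>0\}$ stays below one fixed graph for all $t$. We call $u$ \emph{ballistic} if the mean swept area grows at a positive rate, that is, if
\[
S(u)\coloneqq\liminf_{t\to\infty}\,\liminf_{N\to\infty}
\frac{\big|\{u(\cdot,t)>0\}\cap([-N,N]\times(0,\infty))\big|}{2Nt}>0 .
\]

The following is \cite[Theorem~1.3]{CDO}, with explicit constants and without the restriction to small $\theta$.

\begin{theorem}\label{thm:main}
Set
\[
\alpha\coloneqq\min\{1,fr_0/32\},\qquad c\coloneqq\alpha^{3/2}/36,\qquad C\coloneqq144 .
\]
Let $0<\rho\le(Cr_1)^{-2}$ and $\theta>0$. Almost surely, the following hold.
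\begin{enumerate}
\item If $F<\tau+c\sqrt\rho$, then \eqref{eq:levelset} has a stationary viscosity supersolution $\overline u$ with $0\le\overline u\le1$ and $\overline u=1$ on $\{y\le r_0/2\}$. Its zero level-set is $\{y\ge v(x)\}$ for a Lipschitz function $v\ge r_0$, and so stays above $\{y=0\}$.
\item If $F>\tau+C\sqrt\rho$, then \eqref{eq:levelset} has a ballistic viscosity subsolution $\underline u$ with $\underline u(x,y,0)=-y$. In particular, its initial zero level-set is $\{y=0\}$.
\end{enumerate}
Both functions are continuous and have at most linear growth.
\end{theorem}

\begin{proof}
Combine Theorems~\ref{thm:super} and~\ref{thm:sub}.
\end{proof}

The scaling law for solutions follows by comparison. The hypotheses below hold for $\cF(s)=s+\tau\Sign(s)$ with $\tau\ge0$, the case in which \cite[Section~2]{CDO} establishes comparison and existence.

\begin{corollary}[Taylor scaling]
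In the setting of Theorem~\ref{thm:main}, suppose that \eqref{eq:levelset} obeys a comparison principle for functions of linear growth, and that $\cF$ is unbounded above on $(0,\infty)$. Almost surely, a solution $u$ of linear growth with initial datum $-y$ is pinned if $F<\tau+c\sqrt\rho$ and ballistic if $F>\tau+C\sqrt\rho$.
\end{corollary}

\begin{proof}
In the second case $u\ge\underline u$. In the first case we add to $\overline u$ a plane wave lying below the axis. Choose $\Lambda>0$ with $\sup\cF(\Lambda)>F$, and a nondecreasing $G\in C^2(\R)$ with $(s-1)_+\le G(s)\le s_+$. For $0\le t<T$ put
\[
w\coloneqq(\Lambda T+1)\,\overline u+G\big(\Lambda(t-T)-y\big).
\]
On $\{y>0\}$ this is a positive multiple of $\overline u$, and \eqref{eq:levelset} is homogeneous. On $\{y<r_0/2\}$ it is a nondecreasing $C^2$ function of $\Lambda t-y$, hence a supersolution by the choice of $\Lambda$. So $w$ is a supersolution, and $w(\cdot,0)\ge-y$. Thus $u\le w=0$ on $\{y\ge v(x)\}$ for $t<T$, and $T$ is arbitrary.
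\end{proof}

\section{Percolation on a Brick Wall}\label{sec:perc}

A \emph{site} is a pair $(k,j)\in\Z^2$ with $k+j$ even. Each site will be either \emph{good} or \emph{bad}. A \emph{zigzag} is a function $L:\Z\to\Z$ such that, for every $k$, the pair $(k,L(k))$ is a good site and $|L(k+1)-L(k)|=1$.

\begin{lemma}[Zigzags]\label{lem:zigzag}
Let the sites be bad independently, with a common probability of at most $1/64$. Then almost surely:
\begin{enumerate}
\item[(a)] for every $m\in\Z$ there is a zigzag $L_m\ge m-1$;
\item[(b)] for every $k\in\Z$,
\[
\liminf_{N\to\infty}\tfrac1N\,\#\{j:|j|\le N,\ (k,j)\text{ lies on a zigzag}\}\ge\tfrac34 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Allow a walk to step down from any site $(k,j)$ to $(k\pm1,j-1)$, and to step up from a bad site $(k,j)$ to $(k,j+2)$. Let $L_m(k)$ be the supremum of all $j$ such that $(k,j)$ can be reached from a site with second coordinate at most $m$. Walks without steps show that $L_m(k)\ge m-1$.

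Let $(k,j)$ be a site with $m<j\le L_m(k)$. It can be reached, since two steps down lead from $(k,i)$ to $(k,i-2)$. After erasing loops, the walk has $n\ge1$ steps and no repeated site. If $a$ steps go up, then $2a-(n-a)\ge j-m$, and these steps start at $a$ distinct bad sites. At most $3^n$ sequences of $n$ steps end at $(k,j)$. Hence, for every site $(k,j)$ with $j>m$,
\begin{equation}\label{eq:tail}
\mathbb P\big(L_m(k)\ge j\big)\le\sum_{n\ge1}3^n\,64^{-(n+j-m)/3}=3\cdot4^{m-j}.
\end{equation}
So almost surely all $L_m(k)$ are finite. The site $(k,L_m(k))$ is good, since otherwise the walk could step up. Stepping down gives $L_m(k\pm1)\ge L_m(k)-1$ for all $k$. Neighboring values have opposite parity, so $L_m$ is a zigzag. This proves (a).

Now fix $k$. For $m\in k+2\Z$, the event $\{L_m(k)=m\}$ has probability at least $13/16$, by \eqref{eq:tail} with $j=m+2$. These events are translates of one another under the shift by $(0,2)$, which is ergodic for the product measure. Birkhoff's theorem gives (b).
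\end{proof}

\section{Scaling Lower Bound}\label{sec:lower}

From here on, the parameters are those of Theorem~\ref{thm:main}. We first apply Lemma~\ref{lem:zigzag} to boxes so large that most of them contain an obstacle center. Put $r\coloneqq r_0/4$, so that $\alpha/r\le f/8$.

\begin{lemma}[A smooth barrier]\label{lem:barrier}
Almost surely there is $v\in C^2(\R)$ with $v\ge r_0$ and $|v'|\le1$ such that
\begin{equation}\label{eq:barrier}
\frac{v''(x)}{(1+v'(x)^2)^{3/2}}+c\sqrt\rho\le\frac12\varphi(x,y)
\qquad\text{whenever }|y-v(x)|\le r .
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
\ell\coloneqq\frac4{\sqrt{\alpha\rho}},\qquad
h\coloneqq\frac{\alpha\ell}6,\qquad
\lambda\coloneqq\frac{\alpha}{3\ell}=3c\sqrt\rho .
\]
Call a site $(k,j)$ good if the box
\[
[2k\ell,(2k+1)\ell)\times[(j-1)h,(j+1)h)
\]
meets $\Pi$. The boxes are disjoint, and each is empty with probability $e^{-16/3}<1/64$. Apply Lemma~\ref{lem:zigzag}(a) with $(m-2)h\ge r_0$, and pick a point $(x_k,y_k)\in\Pi$ in the $k$th box of the zigzag. Then
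\[
y_k\ge r_0,\qquad \ell\le x_{k+1}-x_k\le3\ell,\qquad |y_{k+1}-y_k|\le3h .
\]

Define $g:\R\to\R$ by $g(x_k)=y_k$ and by requiring that $g$ be a parabola with $g''=-\lambda$ on each $[x_k,x_{k+1}]$. Each parabola lies above its chord, so $g\ge r_0$. Moreover $g$ is Lipschitz, with
\[
|g'|\le\frac{3h}\ell+\frac{3\ell\lambda}2=\alpha .
\]
Now take the average
\[
v(x)\coloneqq\frac1{r^2}\int_{-r}^r(r-|s|)\,g(x+s)\,ds .
\]
Then $v\ge r_0$, $|v'|\le\alpha\le1$ and $|v-g|\le r$. Also $v\in C^2(\R)$, with
\[
v''(x)=\frac{g(x+r)-2g(x)+g(x-r)}{r^2}.
\]

If $|x-x_k|\ge r$ for all $k$, then $g$ is a single parabola on $[x-r,x+r]$ and $v''(x)=-\lambda$. Since $2^{3/2}<3$, the left side of \eqref{eq:barrier} is negative.

If $|x-x_k|<r$ for some $k$, then $|y-v(x)|\le r$ implies $|y-y_k|\le3r$. So $(x,y)$ is at distance less than $r_0$ from $(x_k,y_k)$, and $\varphi(x,y)=f$. We have $|v''|\le2\alpha/r$ and $c\sqrt\rho\le\alpha/r_1\le\alpha/r$. Hence the left side of \eqref{eq:barrier} is at most $3\alpha/r<f/2$.
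\end{proof}

\begin{theorem}[Stationary supersolution]\label{thm:super}
Let $F<\tau+c\sqrt\rho$, let $v$ be as in Lemma~\ref{lem:barrier}, and choose $\delta\in(0,r]$ with $\eta_\theta(\delta)\ge\frac12$. Then
\[
\overline u\coloneqq\min\{1,\psi\},\qquad \psi(x,y)\coloneqq\delta^{-3}\big(v(x)-y\big)_+^3,
\]
has the properties in Theorem~\ref{thm:main}(1).
\end{theorem}

\begin{proof}
Only the supersolution property needs checking. Note that $\psi\in C^2(\R^2)$. Let $\phi$ touch $\overline u$ from below at $(x,y,t)$, so that $\phi_t=0$ there, and put $s\coloneqq v(x)-y$.

If $s\le0$, then $\phi$ touches $\psi$ from below, and if $s\ge\delta$, it touches the constant $1$ from below. In both cases $\nabla\phi=0$ and $D^2\phi\le0$.

If $0<s<\delta$, then $\nabla\phi=\nabla\psi=3\delta^{-3}s^2(v',-1)$ and $D^2\phi\le D^2\psi$. Therefore
\[
0<\frac{\overline u}{|\nabla\phi|}\le\frac s3<\delta,\qquad
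\kappa[\phi]\le\kappa[\psi]=\frac{v''}{(1+v'^2)^{3/2}} .
\]
Pick $\mu\in\cF(0)$ with $\mu\ge F-c\sqrt\rho$. By \eqref{eq:barrier},
\[
\kappa[\phi]+F\le\mu+\tfrac12\varphi\le\mu+\varphi\,\eta_\theta\big(\tfrac{\overline u}{|\nabla\phi|}\big),
\]
which is \eqref{eq:test} with $\nu=1\in\Sign(0)$.
\end{proof}

\begin{remark}\label{rk:sign}
In \cite[Theorem~3.4]{CDO} a barrier $v$ is turned into the level-set function $v(x)-y$. For our $v$, this function is a classical supersolution in the strip $|v(x)-y|<\delta$, by \eqref{eq:barrier}. It is not one on the whole plane when $F>\tau$, because the cut-off hides the obstacles from distant level sets.

In fact, no change of sign is possible. Let $F>\tau$, and let $u$ be a stationary supersolution of linear growth with $u\ge0$ on $\{y\le0\}$. Put $p=(0,-1/(F-\tau))$. If $u$ were negative somewhere, then $-u(z)e^{-|z-p|/\theta}$ would attain a maximum $\varepsilon>0$ at some $z_0\in\{y>0\}$. The function $\phi=-\varepsilon e^{|z-p|/\theta}$ would touch $u$ from below at $z_0$, with $|u|/|\nabla\phi|=\theta$. Then \eqref{eq:test} would give $\tau\ge F-1/|z_0-p|>\tau$. So $u\ge0$ everywhere, which is why $\overline u$ is taken to be zero above the graph of $v$.
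\end{remark}

\section{Scaling Upper Bound}\label{sec:upper}

We now apply Lemma~\ref{lem:zigzag} to boxes so small that most of them are empty, with the two axes exchanged. In this section
\[
R\coloneqq\frac1{C\sqrt\rho}\ge r_1,\qquad h\coloneqq9R=\frac1{16\sqrt\rho}.
\]
Call a site $(k,j)$ good if the square $(jh,2kh)+[-h,h)^2$ contains no point of $\Pi$. These squares tile the plane like a brick wall. The sites are thus bad independently, with probability at most $4h^2\rho=1/64$, and we work on the event of Lemma~\ref{lem:zigzag}.

The \emph{track} of a zigzag $L$ is the polygonal line through the centers $(L(k)h,2kh)$, $k\in\Z$. It is a graph over the $y$-axis with slopes $\pm\frac12$. Let $K$ be the union of all tracks. It is nonempty, and it is closed as a locally finite union of segments.

\begin{lemma}[Tracks avoid the obstacles]\label{lem:clear}
If $\dist(z,K)<2R$, then $\varphi(z)=0$.
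\end{lemma}

\begin{proof}
Up to translation and reflection, a segment of a track is $\{(s,2s):0\le s\le h\}$, joining the centers of two empty squares. Consider the open disc of radius $h/3$ about $(s,2s)$. It lies in the lower square if $s\le h/3$, and in the upper square if $s\ge2h/3$. Otherwise it lies in $(0,h)\times(-h,3h)$, which the two squares cover. Hence $\dist(K,\Pi)\ge h/3=3R$, and so $\dist(z,\Pi)>R\ge r_1$.
\end{proof}

Let $F>\tau+C\sqrt\rho=\tau+1/R$. By \eqref{eq:kinetic} there is $V>0$ such that
\begin{equation}\label{eq:speed}
\inf\cF(s)<F-1/R\qquad\text{for all }s\in[0,V].
\end{equation}
Set
\[
K(t)\coloneqq K\cap\{y\le Vt/2-3R\},\qquad d(z,t)\coloneqq\dist(z,K(t)).
\]
The sets $K(t)$ increase with $t$. For $t<t_0$, a point of $K(t_0)$ can be slid down its track into $K(t)$ over a length of at most $V(t_0-t)$. Consequently
\begin{equation}\label{eq:dist}
d(z,t)\le d(z,t_0)+V(t_0-t)_+\qquad\text{for all }t,t_0\ge0 .
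\end{equation}
Finally, fix $b\in C^2([0,2R))$ with $b=R$ on $[0,R]$, $b'<0$ on $(R,2R)$, and $b(s)\to-\infty$ as $s\to2R$. Extend it by $b=-\infty$ on $[2R,\infty)$.

\begin{theorem}[Ballistic subsolution]\label{thm:sub}
The function
\[
\underline u(z,t)\coloneqq\max\big\{-y,\ b(d(z,t))\big\}
\]
has the properties in Theorem~\ref{thm:main}(2), and $S(\underline u)\ge V/300$.
\end{theorem}

\begin{proof}
The function $\underline u$ is continuous, and $-y\le\underline u\le\max\{-y,R\}$. If $d(z,0)<2R$, then $-y>R\ge b$. Hence $\underline u(\cdot,0)=-y$.

\smallskip
\noindent\textit{Step 1: Subsolution property.}
Let $\phi$ touch $\underline u$ from above at $(z_0,t_0)$. If $\underline u=-y$ at this point, then $\phi$ also touches $-y$ from above. So $\phi_t=0$, $\nabla\phi=(0,-1)$ and $\kappa[\phi]\ge0$. The reverse of \eqref{eq:test} holds with $\nu=0$ and any $\mu\in\cF(0)$, since $\mu\le\tau<F$.

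Otherwise $d_0\coloneqq d(z_0,t_0)<2R$, and $\varphi(z_0)=0$ by Lemma~\ref{lem:clear}. Let $q$ be a point of $K(t_0)$ nearest to $z_0$. Since $b$ is nonincreasing, the definition of $d$ and \eqref{eq:dist} give
\[
\phi(z,t_0)\ge w(z)\coloneqq b(|z-q|),\qquad
\phi(z_0,t)\ge b\big(d_0+V(t_0-t)_+\big)
\]
for $z$ near $z_0$ and $t$ near $t_0$, with equality at $z_0$ and $t_0$. The function $w$ is $C^2$ near $z_0$. At the touching point we therefore have
\[
\nabla\phi=\nabla w,\qquad D^2\phi\ge D^2w,\qquad 0\le\phi_t\le V|b'(d_0)|=V|\nabla\phi| ,
\]
where the two bounds on $\phi_t$ come from $t>t_0$ and $t<t_0$, respectively. If $d_0\le R$, this gives $\nabla\phi=0$, $\phi_t=0$ and $D^2\phi\ge0$, as required. If $d_0>R$, then $\nabla\phi\ne0$ and $\kappa[\phi]\ge\kappa[w]=-1/d_0>-1/R$. By \eqref{eq:speed} there is $\mu\in\cF(\phi_t/|\nabla\phi|)$ with
\[
\mu<F-1/R<\kappa[\phi]+F .
\]
As $\varphi(z_0)=0$, this is the reverse of \eqref{eq:test}.

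\smallskip
\noindent\textit{Step 2: Swept area.}
Suppose that $(k,j)$ lies on a zigzag and $0<2kh\le Vt/2-3R$. Then $\underline u(\cdot,t)\ge R$ on the disc of radius $R$ about $(jh,2kh)$. These discs are disjoint and lie in $\{y>0\}$. There are $Vt/(4h)-O(1)$ admissible values of $k$. For each of them, Lemma~\ref{lem:zigzag}(b) provides at least $(\frac34-o(1))N/h$ such discs in $\{|x|\le N\}$ as $N\to\infty$. Thus
\[
S(\underline u)\ge\frac V{4h}\cdot\frac3{8h}\cdot\pi R^2=\frac{\pi V}{864}>\frac V{300}. \qedhere
\]
\end{proof}

\end{document}
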